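# Divergence of the glass correlation length in the three-dimensional Coulomb glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the glass correlation length of the three-dimensional lattice Coulomb glass diverges as $T\to0$, for every strength $W>0$ of Gaussian on-site disorder. A length governing exponential decay of the glass correlations must be at least $T^{-1/2+o(1)}$. The second-moment length used in simulations grows at least as a power of $\min(L,1/T)$, and ground-state avalanches have a heavy tail. Short-range correlations would force perfect screening in almost every sample, and integer charges cannot supply it at low temperature.

---

Localized electrons in a random potential screen poorly when cold. Their long-range repulsion opens the Coulomb gap [1,2] and has long been suspected of producing an equilibrium glass [3]. Mean-field theory predicts such a phase, with a screening length that diverges as $1/T$ [4]. Simulations disagree. References [5,6] found no transition, while Ref. [7] reports one at $T\approx0.005$.

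Goethe and Palassini [6] also observed that the glass correlation length $\xi^{\rm G}$ rises quickly on cooling. For sizes $L\le10$ they fitted $\xi^{\rm G}\propto T^{-\nu'}$ with $\nu'=0.82$, but they could not exclude a finite limit at $T=0$ and left the question open. No symmetry requires a divergence, and in the strongly disordered random-field Ising model correlations decay exponentially at all temperatures [8]. Related evidence comes from the interaction of soft dipoles [9] and from simulated nonequilibrium avalanches [10]. We know of no earlier proof of a divergence.

Here we give one for the lattice model with on-site disorder. Let $G(x)$ be the glass correlation function and $M=\min(L,1/T)$. For every $W>0$ we obtain the following.

(i) Every moment of $G/T$ of order $b>1$ grows at least as a power of $M$.

(ii) The finite-size correlation length of Ref. [6] grows at least as a power of $M$.

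(iii) The avalanche caused by flipping one site of the ground state has a divergent spatial moment of every order $b>1$.

(iv) $G$ keeps polynomial weight beyond the distance $T^{-\alpha}$ for every $\alpha<1/2$. Hence $\nu'\ge1/2$ for the exponential decay length.

The proofs start from a known principle of Coulomb fluids: clustering implies multipole sum rules [11] and perfect screening [12]. We derive versions that hold sample by sample and require only the decay of $G$. We then show that they conflict with charge quantization.

*Model and method –* On the torus $(\mathbb Z/L\mathbb Z)^3$ let $\sigma_j=n_j-\frac12$, with $n_j\in\{0,1\}$, and

$$
\mathcal H=\tfrac12\sum_{j,k}V(j-k)\sigma_j\sigma_k+\sum_jh_j\sigma_j .\tag{1}
$$

The $h_j$ are independent centered Gaussians of variance $W^2$. We set $V(0)=0$ and $V(x)=\mathcal V(x)+1/L$ otherwise. Here $\mathcal V$ is the Ewald potential, the zero-mean periodic solution of $-\Delta\mathcal V=4\pi(\delta-L^{-3})$.

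The ensemble is grand canonical at $\mu=0$, and the term $1/L$ is a charging energy for the total charge $Q$. The simulations of Ref. [6] instead fix $Q=0$ and use a dipole surface term. Our statements are proved for Eq. (1).

Constants $c,C$ may depend on $W$ and on fixed parameters, but not on $L$ or $T$. For $x\ne0$ in the central cell and $k$ in the Brillouin zone,

$$
|\nabla^n(V(x)-|x|^{-1})|\le C_nL^{-1-n},\qquad \hat V(k)\ge\frac{c}{k^2+L^{-2}}-C.\tag{2}
$$

The first bound follows by scaling. The second follows by smearing each charge radially over a radius $1/4$ and using Poisson summation.

Write $\langle\cdot\rangle$ for the thermal average, $\mathbb E$ for the sample average, and $\beta=1/T$. Put $m=\langle\sigma\rangle$ and $\psi=V\sigma$. The matrix $\chi_{jk}=-\partial m_j/\partial h_k=\beta\,\mathrm{Cov}(\sigma_j,\sigma_k)$ is positive semidefinite. The glass correlation function of the Ising variables $2\sigma_j$ is

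$$
G(x)=16T^2\,\mathbb E\,\chi_{0x}^2 .
$$

Pin $\sigma_j$ to $+\frac12$ or to $-\frac12$. Let $\theta_j$ be the difference of the two free energies, and let the *cloud* $D^j$ be the difference of the two profiles $m$. Neither $D^j$ nor the *offset* $\theta_j-h_j$ depends on $h_j$. Also $|D^j_k|\le1$, $m_j=-\frac12\tanh(\beta\theta_j/2)$, and

$$
\frac{\partial\theta_j}{\partial h_k}=D^j_k,\qquad \chi_{jk}=w(\theta_j)D^j_k=w(\theta_k)D^k_j,\qquad w(\theta)=\frac{\beta}{4\cosh^2(\beta\theta/2)}.\tag{3}
$$

Since $\int w=1$ and $w\le\beta/4$, integration over $h_0$ gives

$$
G(x)\le CT\,\mathbb E(D^0_x)^2\le CT.\tag{4}
$$

We work along sequences with $M\to\infty$ and set $t=(\log M)^{0.45}$. A quantity is *negligible* if its mean absolute value is $O(M^{-A})$ for every $A$. We write $X\prec Y$ if, for all $\delta,A>0$, we eventually have $X\le M^\delta Y+M^{-A}$. All such estimates are uniform in site indices and interpolation parameters.

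*Potential bound –* We first show that large potentials are much rarer than large on-site energies. The tool is a maximum principle; see Ref. [13] for related arguments in Coulomb gases.

**Lemma 1.** *Let $T\le1$, and pin any bounded number of sites. The resulting Gibbs measure satisfies, for $v\ge0$,*

$$
\mathbb E\langle\mathbf 1(|\psi_0|>v)\rangle\le Ce^{-cv^{5/2}}+Ce^{-\beta v/4}.
$$

*Proof.* Since $|\psi_0|\le CL^2$, we may assume that $v$ is large and $v\le CL^2$. By symmetry it suffices to treat $\psi_0>v$.

Drop the constant field terms of the pinned sites. Equation (2) gives $\mathcal H\ge cQ^2/L-CL^3-\frac12\sum|h_j|$. Jensen's inequality bounds the partition function below by $e^{-C\beta}$. Therefore $|Q|>L^3/10$ has averaged probability at most $Ce^{-cL^5}\le Ce^{-c'v^{5/2}}$. We exclude this event.

Let $n=c_1\sqrt v$, with $c_1$ small. Smear each charge with a smooth radial probability density $\zeta_n(y)=n^{-3}\zeta(y/n)$ supported in $|y|\le n$. Let $U$ be the resulting potential on the continuous torus. Newton's theorem gives $|U(k)-\psi_k|\le Cn^2$ at every site, and

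$$
-\Delta U(y)=4\pi\Big[\sum_k\sigma_k\zeta_n(y-k)-Q/L^3\Big].
$$

The function $\omega(y)=[1+\sum_i(L/\pi)^2\sin^2(\pi y_i/L)]^{1/2}$ is comparable to $1+|y|$ and has bounded Laplacian. Let $y_*$ maximize $U-\varepsilon\omega$, where $\varepsilon$ is a small constant. Then $\Delta U(y_*)\le C\varepsilon$, so $\sum_kn_k\zeta_n(y_*-k)\ge\frac14$. At least $cn^3$ sites within distance $n$ of $y_*$ are therefore occupied.

The function $(U-\varepsilon\omega)(y_*)-(U-\varepsilon\omega)$ is nonnegative, vanishes at $y_*$, and has bounded Laplacian. By Harnack's inequality it is at most $Cn^2$ on this ball. Every site $k$ of the ball thus obeys

$$
\psi_k\ge\psi_0+\varepsilon\omega(k)-Cn^2\ge2a_k,\qquad a_k=v/4+\varepsilon\omega(k)/2 .
$$

One of two things must then happen.

- Some unpinned occupied site has $h_k+\psi_k\ge a_k$. This has Gibbs probability at most $\sum_ke^{-\beta a_k}\le Ce^{-\beta v/4}$.
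- Some ball of radius $n$ contains $cn^3/2$ sites with $h_k\le-a_k$. A union bound gives probability at most $C2^{Cn^3}e^{-cn^3v^2}\le Ce^{-c'v^{7/2}}$. The sum over positions converges because $\omega$ grows. ∎

By Jensen's inequality, the offset $\theta_j-h_j$ lies between the values of $\langle\psi_j\rangle$ in the two measures with $j$ pinned. Thus offsets have bounded moments, and they exceed $t$ in absolute value with negligible probability. This remains true when boundedly many other sites are pinned. The potentials $(VD^j)_k$, being differences of mean potentials, also have bounded moments.

In the definition of $G$, integrate over the values of $h_0$ with $|\theta_0|\le T$. Since $t^2=o(\log M)$,

$$
\mathbb E\big[\mathbf 1(|\theta_0-h_0|\le t)(D^0_x)^2\big]\le M^{o(1)}G(x)/T .\tag{5}
$$

For a vector $g$ supported in $|x|>r$, the Cauchy–Schwarz inequality now yields

$$
\mathbb E|g\cdot D^0|\prec\|g\|_2\Big(T^{-1}\sum_{|x|>r}G(x)\Big)^{1/2}.\tag{6}
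$$

To discard large offsets in (6), we need $\mathbb E(g\cdot D^0)^2\le M^C$. This holds for every vector used below. Each is a bounded combination of boundedly many columns of $V$, plus a vector of polynomial $\ell^1$ norm.

Call a law of $h$ *admissible* if it arises from the Gaussian law in two steps. First, replace boundedly many coordinates by uniform variables on unit intervals within $Ct$ of zero. Second, add a fixed vector of norm at most $Ct$.

Such a law $\mathbb E'$ is a product law with bounded one-site densities. Its density $\varrho$ relative to the Gaussian law obeys $\mathbb E\varrho^p\le e^{C_pt^2}=M^{o(1)}$ for each $p$. Splitting at $\varrho=M^\delta$ shows that, if $X\ge0$ and $\mathbb EX^2\le M^C$,

$$
\mathbb E'X\prec\mathbb EX,\qquad \mathbb E'[w(\theta_j)X]\prec\mathbb EX .\tag{7}
$$

The second bound requires $X$ to be independent of $h_j$.

*Frozen charges –* In three dimensions a dipole potential is square summable. The field of a displaced frozen charge can therefore be cancelled exactly by an admissible change of the disorder.

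A *pattern* is a vector $d$ equal to $\pm1$ on a set $S$ of bounded diameter, zero elsewhere, with $\sum d_i=0$. Put

$$
s=(V+4t)d,\qquad\|s\|_2\le Ct .
$$

Obtain $h(0)$ from $h$ by making $h_id_i$ uniform on $[2t,2t+1]$ for $i\in S$. Let $h(\lambda)=h(0)-\lambda s$ for $0\le\lambda\le1$. All these laws are admissible.

**Lemma 2.** *Each entry of $m(h(1))-m(h(0))-d$ is negligible. So is $\theta_y(h(1))-\theta_y(h(0))$ for $y\notin S$.*

*Proof.* Outside an event of negligible probability, all offsets of sites in $S$ are at most $t$ at both endpoints, however $y$ and the rest of $S$ are pinned. Up to Gibbs probability $O(e^{-\beta})$, we then have $\sigma=-d/2$ on $S$ at $\lambda=0$, and $\sigma=d/2$ on $S$ at $\lambda=1$. This also holds conditionally on $\sigma_y$.

For configurations with $\sigma=-d/2$ on $S$, expansion of Eq. (1) shows that $\mathcal H_{h(1)}(\sigma+d)-\mathcal H_{h(0)}(\sigma)$ does not depend on $\sigma$. The two conditional laws outside $S$ therefore coincide. ∎

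The next lemma is our form of the multipole sum rule. It bounds the coupling of a cloud to a distant pattern.

**Lemma 3.** *Suppose $0\notin S$, $g$ vanishes on $S$, and $\|g\|_1\le M^C$. Then*

$$
\mathbb E|g\cdot D^0|\prec\mathbb E|(s-g)\cdot D^0|+\sum_{k\ne0}|g_k|\Big(\mathbb E|s\cdot D^k|+\sum_{i\in S}\mathbb E|D^i_k|\Big).
$$

*Proof.* By Eq. (3) and Lemma 2, $\int_0^1s\cdot D^0(h(\lambda))\,d\lambda$ is negligible. Write $s=g+(s-g)$ and apply (7) to the second part. It remains to bound $\mathbb E|D^0_k(h(\lambda))-D^0_k(h)|$ by the expression in parentheses.

Replace coordinate $0$ of $h$ and of $h(0)$ by $\mp(2t+u)$, with $u$ uniform on $[0,1]$. This leaves $D^0$ unchanged and effectively pins $\sigma_0$ to $\pm\frac12$ along the whole path. Up to negligible errors, $D^0_k$ is thus the difference of two values of $m_k$.

Pass from $h$ to $h(0)$ one coordinate at a time. Changing coordinate $i$ changes $m_k$ by at most $|D^i_k|$. Along the subsequent path,

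$$
dm_k/d\lambda=w(\theta_k)\,s\cdot D^k .
$$

Every intermediate law is admissible, so (7) completes the proof. ∎

*Correlation tail –* Define $I_b=T^{-1}\sum_x(1+|x|)^bG(x)$.

**Theorem 1.** *For each $W>0$ and $b>1$ there is $a>0$ such that $I_b\ge M^a$ for all sufficiently large $M$.*

*Proof.* We may take $b\le2$. If the assertion fails, then $I_b\prec1$ along a sequence with $M\to\infty$. We show that the clouds then have almost no charge or dipole moment, and that this contradicts Lemma 2.

**Step 1: first moments.** Put $\eta=M^{-1/2}$ and $r_*=M^{1/10}$. In either measure with site $0$ pinned, $|\theta_x|\le\eta$ has probability $O(\eta)$ for $x\neq0$, because $h_x$ has bounded density. This is the averaging used in Wegner's estimate [14].

Outside these events $D^0_x$ is within $2e^{-\beta\eta}$ of an integer, so $|D^0_x|\le(D^0_x)^2$ up to a negligible error. With (5) we obtain

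$$
\mathbb E|D^0_x|\prec G(x)/T+(\eta G(x)/T)^{1/2}.
$$

Since $\eta r_*^5=1$, another use of Cauchy–Schwarz gives

$$
\sum_{|x|\le r_*}(1+|x|)^b\,\mathbb E|D^0_x|\prec1 .\tag{8}
$$

Define the charge and dipole moment of a cloud by

$$
q^j=\sum_{|x|\le r_*}D^j_{j+x},\qquad p^j=\sum_{|x|\le r_*}x\,D^j_{j+x}.
$$

Their mean absolute values, $\bar q$ and $\bar p$, are both $\prec1$.

**Step 2: multipole expansion.** Let $\delta_z$ be the indicator of site $z$. Take the pattern $d^z=\delta_z-\delta_{z+e_1}$, with potential $u^z=Vd^z$ and shift $s^z$. Write $\mathrm{Av}$ for the average over $R\le|z|\le2R$, where $1\ll R\le r_*^{1/4}$.

For $|x|\le r_*$,

$$
\mathrm{Av}\,|s^z_x-u^z(0)-x\cdot\nabla u^z(0)|\prec R^{-2-b}(1+|x|)^b .
$$

For $|x|\le R/2$ this is Taylor's theorem. For larger $|x|$, bound the three terms separately, using $\mathrm{Av}|s^z_x|\prec R^{-2}$.

By (6), the sites with $|x|>r_*$ contribute $\prec r_*^{-(1+b)/2}\le R^{-2-b}$ to $\mathbb E|s^z\cdot D^0|$. Hence

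$$
\mathrm{Av}\,\mathbb E\big|s^z\cdot D^0-u^z(0)q^0-\nabla u^z(0)\cdot p^0\big|\prec R^{-2-b},\tag{9}
$$

$$
\mathrm{Av}\,\mathbb E|s^z\cdot D^0|\prec R^{-2}\bar q+R^{-3}\bar p+R^{-2-b}.\tag{10}
$$

**Step 3: the moments are small.** Apply Lemma 3 with $g$ supported in $|x|\le r\le R/4$, and average over $z$. By (8), (10) and translation invariance, the expression in parentheses in that lemma has average $\prec R^{-2}$. By Eq. (2),

$$
\mathrm{Av}|u^z(0)|\ge cR^{-2},\qquad \mathrm{Av}|p\cdot\nabla u^z(0)|\ge cR^{-3}|p|\quad\text{for every vector }p.
$$

First take $g_x=u^z(0)$ on $|x|\le r$. Equations (8) and (9) give

$$
\bar q\prec r^{-b}+R^{-1}+r^3R^{-2}.
$$

The choice $R=M^{1/40}$, $r=R^{1/3}$ yields $\bar q\prec M^{-1/120}$.

Next take $g_x=x\cdot\nabla u^z(0)$ on $|x|\le r$. In the same way,

$$
\bar p\prec R\bar q+R^{1-b}+r^{1-b}+r^4R^{-2}.
$$

The choice $R=M^{1/240}$, $r=R^{1/4}$ yields

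$$
\bar q,\ \bar p\prec M^{-\kappa},\qquad\kappa=(b-1)/960 .\tag{11}
$$

**Step 4: contradiction.** Set $r_3=M^{\kappa/2}$, $r_2=r_3^{1/5}$ and $r_1=r_2^{(b-1)/2}$. Use the dipole pattern at the origin and the test vector $f_x=x_1\mathbf 1(|x|\le r_2)$. Since $f\cdot d=-1$, Lemma 2 gives

$$
\int_0^1f\cdot\chi s\,d\lambda=\int_0^1\sum_js_jw(\theta_j)\,f\cdot D^j\,d\lambda=-1\tag{12}
$$

up to a negligible error. The integrands are evaluated at $h(\lambda)$. We split the sum into three ranges.

For $|j|\le r_1$, Eqs. (8) and (11) give $\mathbb E|f\cdot D^j|\prec r_1M^{-\kappa}+r_2^{1-b}$. Also $\sum_{|j|\le r_1}|s_j|\prec r_1$. By (7), this range contributes $\prec r_1^2M^{-\kappa}+r_1r_2^{1-b}$ in mean absolute value.

For $|j|>r_3$, the symmetry of $\chi$ rewrites the sum as

$$
\sum_kf_kw(\theta_k)\sum_{|j|>r_3}s_jD^k_j .
$$

By (6) and (7), its mean absolute value is $\prec r_2^4/r_3$.

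For $r_1<|j|\le r_3$, the total variation of $\theta_j$ along the path is $v_j=\int_0^1|s\cdot D^j|\,d\lambda$. It does not depend on $h_j$. Integrating over $h_j$ first, we find

$$
\mathbb P\big(\min_\lambda|\theta_j|\le\eta\big)\le C(\eta+\mathbb Ev_j).
$$

Sum this bound over dyadic shells, using (7), (10) and translation invariance. The result is $\prec r_3^3\eta+r_3\bar q+\bar p+r_1^{1-b}$. Outside the union of these events, $w(\theta_j)\le\beta e^{-\beta\eta}$ throughout the annulus and the path. The annulus then makes a negligible contribution.

Each of these error bounds is a negative power of $M$. The integral in (12) therefore tends to zero in probability, which is a contradiction. ∎

This proves (i). In particular, no bound $G(x)\le CT|x|^{-4-\delta}$ with $\delta>0$ can hold uniformly in $L$ and $T$.

For (ii), the estimator of Ref. [6] is

$$
\xi^{\rm G}_L=\frac1{2\sin(\pi/L)}\Big(\frac{\hat G(0)}{\hat G(k_{\min})}-1\Big)^{1/2},\qquad k_{\min}=(2\pi/L,0,0).
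$$

The entrywise square of a covariance matrix is positive semidefinite, so $0\le\hat G(k)\le\hat G(0)$. The inequality $1-\cos(2\pi x_1/L)\ge8x_1^2/L^2$ and cubic symmetry give

$$
(\xi^{\rm G}_L)^2\ge c\,\frac{\sum|x|^2G(x)}{\sum G(x)} .
$$

By (4), $\sum G\le CTr^3+TI_2/r^2$ for every $r\ge1$, and $\sum|x|^2G\ge T(I_2/4-C)$. Taking $r=I_2^{1/5}$, we obtain

$$
\xi^{\rm G}_L\ge cI_2^{1/5}\ge c\min(L,1/T)^{a/5}.\tag{13}
$$

For (iii), let $T\to0$ at fixed $L$. Almost surely, $(D^0_x)^2$ tends to the indicator that the two ground states with $\sigma_0=\pm\frac12$ differ at $x$. Call this set of sites $\mathcal A$. It is the avalanche that occurs when $h_0$ crosses its threshold. Equation (4) and Theorem 1 give

$$
\mathbb E\sum_{x\in\mathcal A}(1+|x|)^b\ge cL^a .\tag{14}
$$

*Charge fluctuations –* The explicit exponent in (iv) needs an area law for thermal charge fluctuations. For Coulomb fluids such a law is known under clustering assumptions [15]. The following version assumes no clustering.

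Let $B$ be the set of sites in a ball of radius $r$. An overline denotes the average over its center in $[0,1]^3$.

**Lemma 4.** *If $2\le r\le M^C$ and $L\ge r^3$, then $\overline{\mathbb E\,\mathbf 1_B\cdot\chi\mathbf 1_B}\prec r^2$.*

*Proof.* Put $g=\mathbf 1_B$, $X=g\cdot m$ and $\bar\chi=\mathbb E\chi$. We first bound $X$.

Poisson summation and Parseval's identity express $\overline{|\hat g(k)|^2}$ as a sum over reciprocal lattice vectors $K$. Its terms are the squared Fourier transform of the continuous ball at $k+K$, each at most $Cr^2|k+K|^{-4}$. Together with $|\hat g(0)|\le Cr^3$, this gives

$$
\overline{|\hat g(k)|^2}\le Cr^2(k^2+L^{-2})^{-2}.
$$

Lemma 1 bounds the second moment of $((V+C)m)_0$. By Eq. (2) and translation invariance, it follows that

$$
\overline{\mathbb EX^2}\le Cr^2 .\tag{15}
$$

For each bond $e=(i,j)$ with $i\in B$ and $j\notin B$, use the pattern $d_e=\delta_i-\delta_j$. For $\lambda=0,1$, let $\varrho_e^\lambda$ be the density of $h(\lambda)$ relative to the Gaussian law, and let $\mu_e^\lambda$ be its mean. Decompose

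$$
\varrho_e^\lambda=1+\mu_e^\lambda\cdot h/W^2+N_e^\lambda .
$$

Lemma 2 says that $\mathbb E[X(\varrho^1_e-\varrho^0_e)]=1$ up to a negligible error. Since $\mu_e^1-\mu_e^0=-s_e$, Gaussian integration by parts turns this into

$$
g\cdot\bar\chi s_e=1-\mathbb E[X(N_e^1-N_e^0)],\tag{16}
$$

with the same error.

Fix $\lambda$, and consider two bonds at distance $R\ge t$. The densities factor over sites. A site $k$ outside both bonds contributes $\exp(\mu_{e,k}\mu_{e',k}/W^2)$ to $\mathbb E\varrho_e\varrho_{e'}$. Each of the four endpoints contributes the same factor times $1+O(R^{-2})$.

Dipole potentials decay as the inverse square of the distance, so $|\mu_e\cdot\mu_{e'}|\le C/R$. Therefore

$$
\mathbb EN_eN_{e'}=\mathbb E\varrho_e\varrho_{e'}-1-\mu_e\cdot\mu_{e'}/W^2=O(R^{-2}).
$$

For $R<t$, the left side is $\prec1$ in absolute value. There are $O(r^2)$ boundary bonds in all, and $O(R^2)$ within distance $R\geq1$ of a given one. Hence $\mathbb E(\sum_eN^\lambda_e)^2\prec r^2$.

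Now $\sum_ed_e=-\Delta_{\rm lat}g$, where $\Delta_{\rm lat}$ is the lattice Laplacian. Summing (16) and using (15) gives

$$
\overline{g\cdot\bar\chi(V+4t)(-\Delta_{\rm lat})g}\prec r^2 .
$$

All three operators are diagonal in Fourier space, and $\bar\chi\ge0$. By Eq. (2), the symbol of $(V+4t)(-\Delta_{\rm lat})$ is at least $c$ for $k\ne0$. This bounds the contribution of all nonzero modes to $\overline{g\cdot\bar\chi g}$.

At $k=0$, integration by parts gives the symbol of $\bar\chi$ as $-\mathbb E[\sum m_j\sum h_k]/(W^2L^3)\le CL^{3/2}$. This mode contributes at most $Cr^6L^{-3/2}\le Cr^2$. ∎

*Decay length –* We can now prove (iv).

**Theorem 2.** *For each $W>0$ and $0<\alpha<1/2$ there is $A<\infty$ such that, for all sufficiently small $T$ and all $L\ge T^{-A}$,*

$$
\sum_{|x|\ge T^{-\alpha}}G(x)\ge T^A .
$$

*Proof.* Put $\ell=T^{-\alpha}$. If the assertion fails, there is a sequence with $M=1/T\to\infty$ along which both $1/L$ and $\sum_{|x|\ge\ell}G(x)$ are negligible.

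By (6), the part of a cloud beyond distance $\ell$ is then negligible against every vector used below. In this proof $q^j$ and $p^j$ denote the moments truncated at radius $\ell$.

**Step 1: a cloud has no external potential.** Define

$$
\Phi^y(z)=\sum_{|k-y|\le\ell}V(z-k)D^y_k .
$$

We claim that $\Phi^y(z)$ is negligible for $4\ell\le|z-y|\le M^C$, for any fixed $C$.

Take $y=0$, and choose a signed coordinate direction $e$ with $z\cdot e\ge|z|/2$. Let $\tau$ be translation of the argument by $e$, and put

$$
\nabla_n=\prod_{i=0}^{n-1}(1-\tau^{2^i}).
$$

The coefficients of $\nabla_n$ are $\pm1$; they form the Prouhet–Thue–Morse sequence. They define a pattern on $z,z+e,\dots,z+(2^n-1)e$. Its potential is at most $C_n|z|^{-1-n}$ on $|x|\le2\ell$.

Apply Lemma 3 with $g=s\mathbf 1(|x|\le\ell)$. Its first term and the terms $D^i_k$ are negligible, while $\mathbb E|s\cdot D^k|\prec\ell^3|z|^{-1-n}$. Thus

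$$
\mathbb E|\nabla_n\Phi^0(z)|\prec\ell^6|z|^{-2-2n}.
$$

We undo the differences by telescoping:

$$
\nabla_i\Phi^0(z)=\sum_{l=0}^{J-1}\nabla_{i+1}\Phi^0(z+l2^ie)+\nabla_i\Phi^0(z+J2^ie).
$$

The last term is at most $C\ell^3J^{-1-i}$ by Eq. (2). Downward induction on $i$ gives

$$
\mathbb E|\nabla_i\Phi^0(z)|\prec\ell^6|z|^{-2-n-i}+\ell^3J^{-1-i}.
$$

Set $i=0$. We may take $n$ arbitrarily large and $J$ an arbitrarily large power of $M$, which proves the claim.

Finally, expand

$$
\Phi^0(z)=q^0/|z|+p^0\cdot z/|z|^3+O(\ell^5|z|^{-3}+\ell^3/L).
$$

Taking $|z|$ to be an arbitrarily large power of $M$ shows first that $q^0$, and then that $p^0$, is negligible.

**Step 2: the screening charge is not random.** Let $B$ have radius $20\ell$ and any center in $[0,1]^3$. For $f\in\{1,x_1\}$ and $z\in\{0,e_1\}$, put

$$
Z(f,z)=\sum_{y\in B}\ \sum_{|k-y|\le\ell}f_y\,\chi_{yk}\,V(k-z).
$$

Summing first over $k$ gives $\sum_{y\in B}f_yw(\theta_y)\Phi^y(z)$. By Step 1, only the sites with $|y-z|<4\ell$ matter. Call this part $Z_{\rm in}$.

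Sum instead first over $y$. If all sites within $\ell$ of $k$ lie in $B$, the sum equals $w(\theta_k)(f_kq^k+\nabla f\cdot p^k)$, which is negligible. Only sites $k$ near the boundary of $B$ remain. Call this part $Z_{\rm bd}$.

The Gaussian Poincaré inequality gives

$$
\mathbb E\Big(m_k-\mathbb E\big[m_k\mid h_j,\ |j-k|\le\ell\big]\Big)^2\le\frac{W^2\beta^2}{16}\sum_{|x|>\ell}G(x),
$$

which is negligible. Also $|\partial^2m_k/\partial h_y^2|\le C\beta^2$. Take a difference quotient with step $M^{-C'}$, for arbitrarily large $C'$, and use (7). It follows that $\chi_{yk}$ is approximated in $L^1$, to any prescribed power of $1/M$, by a function of the fields within $\ell$ of $k$.

To this accuracy, $Z_{\rm in}$ depends only on the fields within $7\ell$ of the origin, and $Z_{\rm bd}$ only on those beyond $17\ell$. These families are independent. Independent variables $X,Y$ obey $\mathbb E|X-\mathbb EY|\le\mathbb E|X-Y|$. Therefore $Z-\mathbb EZ$ is negligible. By (7), it is also negligible under every admissible law.

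**Step 3: screening is perfect.** Apply Lemma 2 to $d=\delta_0-\delta_{e_1}$ with the test vector $f=x_1\mathbf 1_B$. As in (12), $\int_0^1f\cdot\chi s\,d\lambda=-1$ up to a negligible error.

The part $4td$ of $s$ couples only to the negligible moments $q^i,p^i$ at the two pattern sites. The part $Vd$ contributes $Z(x_1,0)-Z(x_1,e_1)$. By Step 2,

$$
\mathbb EZ(x_1,0)-\mathbb EZ(x_1,e_1)=-1+o(1).
$$

Translation invariance, applied to $Z_{\rm in}$, gives

$$
\mathbb EZ(x_1,e_1)=\mathbb EZ(x_1,0)+\mathbb EZ(1,0)+o(1).
$$

Hence $Z(1,0)\to1$ in probability. This is the perfect screening condition [12], now for individual samples.

**Step 4: quantization.** Let $Q_B=\sum_{y\in B}\sigma_y$ and $Y=\sum_{|k|\le22\ell}V(k)\sigma_k$. Then $|Y|\le C\ell^2$, and $Z(1,0)-\beta\,\mathrm{Cov}(Q_B,Y)$ is negligible. With probability at least $1/2$, the thermal variance therefore satisfies

$$
\mathrm{Var}\,Q_B\ge cT^2\ell^{-4}\ge T^4 .
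$$

The charge $Q_B$ takes at most $T^{-3/2}$ consecutive values, spaced by one. In such a sample its two most likely values, $Q_1<Q_2$, must each have Gibbs probability at least $T^9$.

Add a potential $\mu$ on $B$, and put $\mu_0=20T\log(1/T)$. At $\mu=\mu_0$, each extra unit of charge is suppressed by a factor $T^{20}$. Thus $\langle Q_B\rangle\le Q_1+o(1)$. Similarly, $\langle Q_B\rangle\ge Q_2-o(1)$ at $\mu=-\mu_0$. Since $Q_2-Q_1\ge1$ and $\chi\ge0$,

$$
\int_{-\mu_0}^{\mu_0}\mathbb E\big[\mathbf 1_B\cdot\chi(h+\mu\mathbf 1_B)\mathbf 1_B\big]\,d\mu\ge\frac14 .
$$

These shifts have norm at most $C\mu_0\ell^{3/2}=o(1)$, so they are admissible. Equation (7) gives $1\prec T\,\mathbb E\,\mathbf 1_B\cdot\chi\mathbf 1_B$, uniformly in the center of $B$.

Averaging over the center and using Lemma 4, we obtain $1\prec T\ell^2=T^{1-2\alpha}$. This is false for $\alpha<1/2$. ∎

To translate Theorem 2 into a length, suppose that

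$$
\limsup_{L\to\infty}\sum_{|x|\ge r}G(x)\le T^{-C}e^{-r/\xi^{\rm G}(T)}
$$

for all $r$, with a fixed $C$. Setting $r=T^{-\alpha}$ gives $\xi^{\rm G}\ge T^{-\alpha}/[(A+C)\log(1/T)]$. Since $\alpha<1/2$ is arbitrary,

$$
\liminf_{T\to0}\frac{\log\xi^{\rm G}(T)}{\log(1/T)}\ge\frac12 .\tag{17}
$$

In conclusion, the glass correlation length of the three-dimensional Coulomb glass cannot stay finite as $T\to0$, whether it is defined by exponential decay or by the second moment. This settles the question left open in Ref. [6], for every disorder strength, including the weak disorder at which charge order is observed.

The bounds are one-sided. Equation (17) is compatible with both the fitted exponent $0.82$ and the mean-field screening exponent $1$, and the exponent in (13) is not optimized. The results do not decide whether the length already diverges at a positive temperature, as reported in Ref. [7], and they do not determine the Coulomb gap exponent.
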